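\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem*{ack}{Acknowledgments}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\farc}{\widehat{\operatorname{Arc}}}

\begin{document}

\title{Essential divisors of $cDV$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $(0\in X)$ be a normal complex singularity. As in \cite{IK}, a
{\it resolution} $\pi:Y\to X$ is required to be an isomorphism over the smooth
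locus; we allow $Y$ to be any complex manifold. A divisor over $(0\in X)$ is
{\it essential} if no resolution has a component of $\pi^{-1}(0)$ that properly
contains its center. Nash \cite{Nash} attached an essential divisor to each
irreducible component of the space $\farc(0\in X)$ of formal arcs through $0$.
The resulting {\it Nash map} is injective. It is bijective for surfaces
\cite{FP}, but not in higher dimensions \cite{IK, dF, JK}.

In the examples of \cite{IK, dF} and the 3-fold examples of \cite{JK}, the Nash
map misses a single divisor. Among terminal 3-fold singularities, the essential
divisors were found by Johnson and Koll\'ar \cite{JK} in type $cA_1$ and by
H.-K.~Chen \cite{Chen} in type $cA$ and in $\QQ$-factorial type $cA/r$. All of
them have discrepancy $\leq 2$. One could thus hope that, for mild
singularities, arcs miss very little. We show that this is true for $cA$-type
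singularities in every dimension, and false in types $cD$ and $cE$.

\begin{thm}\label{series.thm}
Let $f(x,y,z)$ be the weighted homogeneous equation of a Du~Val singularity of
type $D_n$ or $E_n$, with Coxeter number $h$. For $k\geq 1$ consider the terminal
singularity $X:=\bigl(f(x,y,z)+t^{hk+1}=0\bigr)\subset\CC^4$.
\begin{enumerate}
\item $X$ has exactly $nk$ essential divisors, $n$ of each discrepancy
$1,\dots,k$.
\item $\farc(0\in X)$ has at most $n$ irreducible components.
\end{enumerate}
\end{thm}

For instance, the double point
$$
\bigl(x^2+y^3+z^5+t^{30k+1}=0\bigr)\subset \CC^4
$$
has $8k$ essential divisors and at most $8$ families of arcs. If we allow triple
points, one family is enough.

\begin{exmp}\label{irred.exmp}
The isolated singularity $\bigl(tx^2+y^3+z^3+t^{6k+4}=0\bigr)\subset\CC^4$ has
irreducible arc space and exactly $4k+1$ essential divisors.
\end{exmp}

The special form of these equations plays only a small role. Every isolated
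3-fold singularity of type $cD$ or $cE$ can be induced from the miniversal
deformation of such an $f$. That is, it can be written as
\begin{equation}\label{X.eq}
X=\bigl(f(x,y,z)+\textstyle\sum_{i=1}^n b_i(t)\,m_i(y,z)=0\bigr),\qquad b_i(0)=0,
\tag{$*$}
\end{equation}
where the $m_i$ form a monomial basis of the Milnor algebra. Normalize the
weights so that $f$ has weight $h$, and let $h-h_i$ be the weight of $m_i$. We
call $\rho:=\min_i\,(\ord b_i)/h_i$ the {\it slope} of (\ref{X.eq}). The
following is proved in Sections \ref{sec.res}--\ref{sec.arcs}.

\begin{thm}\label{main.thm}
Let $X$ be an isolated singularity as in (\ref{X.eq}), with slope $\rho>1$.
\begin{enumerate}
\item If $X$ is $\QQ$-factorial then, for every integer $1\leq a<\rho$, it has
exactly $n$ essential divisors of discrepancy $a$.
\item $\farc(0\in X)$ has at most $n$ irreducible components.
\end{enumerate}
\end{thm}

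Here and below, $\QQ$-factoriality is meant in the local analytic sense. Some
authors allow resolutions to modify the smooth locus. For each $a$, one of the
$n$ divisors in (\ref{main.thm}.1) is shown to appear on all these more general
resolutions as well. So the unboundedness does not depend on the convention.

For $cA$-type singularities, \cite{JK} finds the components of the arc space in
all dimensions, but leaves the list of essential divisors open in dimensions
$\geq 4$, even for $cA_1$. In Section \ref{sec.cA} we complete the list. The
3-dimensional case is due to \cite{Chen}.

\begin{thm}\label{cA.thm}
Let $X:=\bigl(xy=g(z_1,\dots,z_d)\bigr)$ where $2\leq m:=\mult_0g<\infty$. Then
$(0\in X)$ has either $m-1$ or $m$ essential divisors, and the Nash map is
bijective exactly in the first case. The second case occurs iff $d\geq 2$ and, in
suitable linear coordinates $z,u_1,\dots,u_{d-1}$,
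$$
g=(\mbox{unit})\cdot\bigl(z^m+a_1(u)z^{m-1}+\cdots+a_m(u)\bigr),
$$
where
\begin{enumerate}
\item $\mult_0a_i\geq 2i$ for every $i$, and
\item the polynomial is irreducible over the completion of the field of
meromorphic germs in $u$ with respect to the valuation $\mult_0$.
\end{enumerate}
The extra divisor is then given by the weights $(m,m,2,1,\dots,1)$.
\end{thm}

Thus, for $\bigl(xy=z^2-a(u)\bigr)$ with $\mult_0a\geq 4$, the Nash map is
bijective iff the leading form of $a$ is a square. This settles the cases left
undecided after \cite[Example 3]{JK}.

Finally, in Section \ref{sec.small} we drop $\QQ$-factoriality. A small
modification then decides whether $X$ behaves as in Theorem \ref{main.thm} or as
in Theorem \ref{cA.thm}.

\begin{thm}\label{small.thm}
Let $X$ be an isolated singularity as in (\ref{X.eq}), with slope $\rho$. Let
$X^{\rm q}\to X$ be a small $\QQ$-factorialization and
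$S^{\rm q}:=(t=0)\subset X^{\rm q}$.
\begin{enumerate}
\item If $S^{\rm q}$ has a singular point of type $D$ or $E$, then $X$ has an
essential divisor of discrepancy $a$ for every integer $1\leq a<\rho$.
\item Otherwise every essential divisor of $X$ has discrepancy $\leq 2$.
\end{enumerate}
\end{thm}

The idea behind Theorem \ref{main.thm} is the following. If one of our divisors
is missing from a resolution, then the Milnor fiber of $t$ contains a family of
disjoint holomorphic discs, each preserved by the monodromy. If $X$ is
$\QQ$-factorial, the intersection number of two such discs is determined by
their boundaries. We compute it at a suitable scale and find that it is
positive, because the fundamental group of the link of $(f=0)$ is not abelian.

\begin{ques}
Which divisors of discrepancy $\geq\rho$ are essential in Theorem
\ref{main.thm}? There are none in the situation of Theorem \ref{series.thm}, but
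our method says nothing about them in general.
\end{ques}

\begin{ack}
The use of factoriality to prove that a divisor is essential goes back to
\cite{dF} and \cite{JK}. Intersection numbers of holomorphic wedges were brought
to the Nash problem in \cite{FP}. The estimate in (\ref{caseA}) is a local form
of the Noether--Fano arguments that exclude cylinders on del~Pezzo surfaces; see
\cite{DK, CPPZ}. The charts in (\ref{cA.noness}) extend a construction of Nash
that is recalled in \cite[Sec.2]{JK}.
\end{ack}

\section{Divisors over $cD$ and $cE$-type singularities}\label{sec.res}

\begin{say}[Du Val singularities]\label{duval}
We take $f$ in the form $x^2+f_0(y,z)$, with the following weights.
$$
\begin{array}{c|c|c|c|c}
 & f & (w_1,w_2,w_3) & h & r\\ \hline
D_n & x^2+y^2z+z^{n-1} & (n-1,n-2,2) & 2n-2 & 2,2,n-2\\
E_6 & x^2+y^3+z^4 & (6,4,3) & 12 & 2,3,3\\
E_7 & x^2+y^3+yz^3 & (9,6,4) & 18 & 2,3,4\\
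E_8 & x^2+y^3+z^5 & (15,10,6) & 30 & 2,3,5
\end{array}
$$
The weights give a $\CC^*$-action on $S:=(f=0)$. Three orbits in
$S\setminus\{0\}$ have a nontrivial stabilizer $\mu_r$. The orders $r$ are listed
in the last column, and $\sum(r-1)=n-1$.

We have $S=\CC^2/G$ for a nonabelian group $G\subset SL_2$, and functions of
weight $w$ correspond to invariants of degree $2w$. Thus $|G|\geq 8$ and every
$G$-orbit on $\PP^1$ has at least 2 points. The 2-form $\omega:=dy\wedge dz/x$
has weight 1 and pulls back to a constant form on $\CC^2$.
\end{say}

\begin{say}[Rescaling]\label{rescale}
Let $X$ be an isolated singularity as in (\ref{X.eq}). It is terminal by
\cite{Reid}. For small $t\neq 0$, its equation defines a smooth affine surface
$S_t\subset\CC^3$, which retracts to the Milnor fiber of $t$. Let $T$ be the
monodromy on $H^2(S_t,\QQ)\cong H_2(S_t,\QQ)$.

For a rational number $0\leq\lambda<\rho$ and $p\geq 1$ with $p\lambda\in\ZZ$, set
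$$
X_{\lambda,p}:=\bigl(f+\textstyle\sum_i\tau^{-p\lambda h_i}\,b_i(\tau^p)\,m_i=0\bigr).
$$
The fiber over $\tau=0$ is $S$. The action of $\tau^{p\lambda}\in\CC^*$
identifies the fiber over $\tau\neq 0$ with $S_t$, where $t=\tau^p$. Thus the
origin is the only possible singular point. An element $\epsilon\in\mu_p$ acts by
$(P,\tau)\mapsto(\epsilon^{-p\lambda}\cdot P,\epsilon\tau)$, compatibly with these
identifications. For an integer $a$ we write $X_a:=X_{a,1}$. It has the same
monodromy as $X_0=X$.
\end{say}

\begin{lem}\label{class.lem} Notation as above.
\begin{enumerate}
\item $X$ is $\QQ$-factorial iff $1$ is not an eigenvalue of $T$.
\item If this holds, then every $\mu_p$-invariant divisor on the germ
$(0\in X_{\lambda,p})$ is $\QQ$-Cartier.
\end{enumerate}
\end{lem}

Proof. Let $L$ be the link of $X$ and $L_0\subset L$ the link of $S$. Since $X$
has an isolated rational singularity, its class group is $H^2(L,\ZZ)$
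\cite[6.1]{Fle}. The class of $L_0$ is zero and $H^1(L_0,\QQ)=H^1(S_t,\QQ)=0$.
Hence the Gysin and Wang sequences give
$$
H^2(L,\QQ)\cong H^2(L\setminus L_0,\QQ)\cong H^2(S_t,\QQ)^T.
$$
This proves (1), and the argument applies to any smoothing of a Du~Val
singularity. In particular, a divisor on $X_{\lambda,p}$ is $\QQ$-Cartier iff its
class on the fibers is zero. If it is $\mu_p$-invariant, then the fibers over
$\tau$ and $\epsilon\tau$ give the same class in $H^2(S_t,\QQ)$. This class is
therefore $T$-invariant, so it is zero. \qed

\begin{say}[Coordinates along an orbit]\label{coords}
Let $V:=\bigl(f+\sum b_im_i=0\bigr)\subset\CC^{3+n}$, where $b_i$ is now a
coordinate of weight $h_i$. Let $\Gamma^\circ\subset S\setminus\{0\}$ be an orbit
with stabilizer $\mu_r$ and closure $\Gamma$. An invariant neighborhood of
$\Gamma^\circ$ in $V$ has the form $(\CC^*\times\Sigma)/\mu_r$, where $\Sigma$ is
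a transversal slice with semi-invariant coordinates $\zeta,b_1,\dots,b_n$. Let
$\sigma$ be the coordinate on $\CC^*$. Then $\sigma$ has weight 1, $\zeta$ has
weight 0, and on the fibers of $V\to\CC^n$ we have
$$
\omega=(\mbox{unit on }\Sigma)\cdot d\sigma\wedge d\zeta .
$$
In particular, $\mu_r$ acts on $\sigma$ and $\zeta$ with opposite weights.

We pull back the multivalued functions $\sigma,\zeta$ to $X$. The corresponding
functions on $X_{\lambda,p}$ are $\sigma_\lambda=t^{-\lambda}\sigma$ and $\zeta$.
Together with $\tau$, they are local coordinates along $\Gamma^\circ$.
\end{say}

\begin{say}[Weighted blow-ups]\label{blowups}
The quotient $\CC^N/\frac1r(-1,1,\dots,1)$ has a toric resolution whose
exceptional divisors are given by the vectors
$$
v_j=\bigl(1-\tfrac jr,\tfrac jr,\dots,\tfrac jr\bigr),\qquad 0<j<r.
\eqno{(\ref{blowups}.1)}
$$
Indeed, let $e_1=v_0,e_2,\dots,e_N$ be the coordinate vectors. Take the cone
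spanned by $v_{r-1},e_2,\dots,e_N$ and the cones spanned by $v_{j-1},v_j$ and all
but one of $e_2,\dots,e_N$. Each has determinant $1/r$, so it is smooth.

Let $1\leq a<\rho$ be an integer and blow up $(0\in X_{a-1})$ with weights
$(w_1,w_2,w_3,1)$. The exceptional divisor is
$E_a:=(f=0)\subset\PP(w_1,w_2,w_3,1)$. The $t$-chart is $X_a$, and there $E_a=S$.
The other points of $E_a$ correspond to the orbits $\Gamma^\circ$. At such a
point, $\sigma_{a-1},\ t/\sigma_{a-1},\ \zeta$ are orbifold coordinates of type
$\frac1r(-1,1,1)$. Resolving as in (\ref{blowups}.1), we get divisors
$E_{a,\Gamma,j}$ for $0<j<r$. Their valuations are monomial in $t,\sigma,\zeta$,
with
$$
v(t)=1,\qquad v(\sigma)=a-\tfrac jr,\qquad v(\zeta)=\tfrac jr .
\eqno{(\ref{blowups}.2)}
$$
We call $E_a$ and the $E_{a,\Gamma,j}$ the {\it divisors of level $a$}. There are
$n$ of them. Pulling back $dt\wedge\omega$ shows that each has discrepancy $a$
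over $X$.
\end{say}

\begin{lem}\label{cand.lem}
Let $1\leq b<\rho$ be an integer. An essential divisor over $X$ either has level
$\leq b$, or has center $0\in X_b$ and discrepancy $>b$. The second case does not
occur if $X_b$ is smooth.
\end{lem}

Proof. Perform the above blow-ups for $a=1,\dots,b$. The preimage of $0\in X$ is
the union of the divisors of level $\leq b$, and the only possible singular point
is $0\in X_b$. Any other divisor whose center meets the smooth locus is therefore
not essential. If $E$ has center $0\in X_b$, then
$a(E,X)=a(E,X_b)+b\cdot v_E(t)>b$. \qed

\section{Essential divisors on $cD$ and $cE$-type singularities}\label{sec.ess}

By Lemma \ref{cand.lem}, the next result implies (\ref{main.thm}.1).

\begin{prop}\label{key.prop}
Assume that $X$ is $\QQ$-factorial and $1\leq a<\rho$. Let $Y\to X$ be a proper
bimeromorphic morphism with $Y$ smooth.
\begin{enumerate}
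\item $E_a$ is a divisor on $Y$.
\item If $Y\to X$ is a resolution, then every $E_{a,\Gamma,j}$ is a divisor on
$Y$.
\end{enumerate}
\end{prop}

The proof takes up this section. Let $E$ be a divisor of level $a$ and assume
that it is not a divisor on $Y$.

\begin{say}[A family of discs]\label{wedge}
Blow up the center of $E$, resolve, and repeat. The divisor $E$ appears after
finitely many steps \cite[2.45]{KM}, and the fibers $Y_t$ for $t\neq0$ do not
change. So we may assume that $E$ is obtained by blowing up its center
$C\subset Y$. Since $v_E(t)=1$, the function $t$ is a local coordinate at a
general point of $C$.

If $C$ is a curve, choose coordinates $(c,u,t)$ such that $C=(u=t=0)$. If $C$ is
a point, choose coordinates $(u_1,u_2,t)$ and substitute $u_1=ct$, $u_2=u$. In
both cases we get a map
$$
\Phi(c,u,t)=(x,y,z)\in S_t
$$
with the following properties.
\begin{enumerate}
\item For fixed $t\neq 0$, it is an open embedding into $Y_t$ followed by
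$Y_t\to S_t$. In particular, it is injective if $Y\to X$ is a resolution.
\item $v_E$ is the order of vanishing along $(u=t=0)$.
\item $c$ and $u/t$ are local coordinates on $E$. The curves on which $c$ is
constant belong to a pencil of rational curves on $E$, and $u/t$ parametrizes
them birationally.
\end{enumerate}
\end{say}

\begin{say}[Choosing the scale]\label{scale}
Set $\lambda:=a$ if $E=E_a$ and $\lambda:=a-j/r$ if $E=E_{a,\Gamma,j}$. Expand
$x,y,z$ in powers of $u$ and $t$. If $u^it^l$ appears in the coordinate of weight
$w$, then $i+l\geq\lambda w$ by (\ref{wedge}.2). Let $\theta\in[0,1]$ be the
smallest number such that $\theta i+l\geq \lambda w$ for all these monomials.
Only finitely many values of $l$ matter, so $\theta$ is rational. Choose $p$ such
that $p\theta,p\lambda\in\ZZ$ and define a holomorphic map to $X_{\lambda,p}$ by
$$
\Psi(c,s,\tau):=\tau^{-p\lambda}\cdot\Phi\bigl(c,\tau^{p\theta}s,\tau^p\bigr).
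$$
Set $\ell_c(s):=\Psi(c,s,0)\in S$.

Suppose that $\theta>0$. Then $\Psi$ is defined on any disc $|s|<R$ once $\tau$
is small, and its Taylor coefficients in $\tau$ are polynomials in $s$. By the
minimality of $\theta$, the polynomial map $\ell_c$ is not constant for general
$c$. Write $\Psi^*\omega=J\,dc\wedge ds$ on the fibers of $\tau$. The function
$J$ is holomorphic, since $\Psi^{-1}(0)$ has codimension $\geq 2$. Its first
nonzero Taylor coefficient $\bar J(c,s)$ is rational and holomorphic in $s$,
hence a polynomial. Set
$$
M:=\deg_s\bar J\geq 0 .
$$
In the same way, $\bar\sigma$ and $\bar\zeta$ denote the first nonzero Taylor
coefficients of $\sigma_\lambda\circ\Psi$ and $\zeta\circ\Psi$, where these are
defined.
\end{say}

\begin{lem}\label{scale.lem}
We have $\theta>0$, and one of the following holds.
\begin{enumerate}
\item The map $(c,s)\mapsto\ell_c(s)$ has generic rank 2.
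\item $E=E_{a,\Gamma,j}$, the curves $\ell_c$ lie in $\Gamma$, and
$d\bar\sigma\wedge d\bar\zeta\neq0$.
\end{enumerate}
\end{lem}

Proof. Set $\Psi_1(c,s,\tau):=\Psi(c,t^{1-\theta}s,\tau)$; this corresponds to
$s=u/t$. If $E=E_a$, then $\Psi_1(c,s,0)$ has generic rank 2 by (\ref{wedge}.3).
So it depends on $s$, which forces $\theta=1$, and (1) holds.

Let $E=E_{a,\Gamma,j}$. By (\ref{blowups}.2), $\Psi_1(c,s,0)\in\Gamma^\circ$ for
general $(c,s)$, and $\sigma_\lambda\circ\Psi_1$ and $\zeta\circ\Psi_1$ have
orders $0$ and $j/r$ in $t$. Their leading coefficients are independent functions
of $(c,s)$, since the function field of $E$ is generated by monomials in them. If
$\theta=1$, this gives (2).

Assume that $\theta<1$. Then $\Psi_1(c,s,0)=\ell_c(0)$ does not depend on $s$.
Thus $\ell_c(0)$ is a point of $\Gamma^\circ$ that moves with $c$, and the
leading coefficient of $\zeta\circ\Psi_1$ does depend on $s$. For general $c$,
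the function $\zeta\circ\Psi$ is holomorphic near $(c,0,0)$. The monomials
$s^it^l$ that appear in it, with $0\leq l\in\frac1p\ZZ$, satisfy
$$
(1-\theta)\,i+l\geq j/r ,
$$
and equality holds for some monomial with $i>0$. Therefore $\theta\geq 1-j/r>0$
and the smallest exponent $l_0$ of $t$ is less than $j/r$. No monomial with
$l=l_0$ can have $i=0$, so $\bar\zeta$ vanishes along $(s=0)$. Since $\bar\sigma$
is not constant along $(s=0)$, we get $d\bar\sigma\wedge d\bar\zeta\neq 0$. Now
(1) holds if $l_0=0$ and (2) holds if $l_0>0$. \qed

\begin{say}[The intersection number]\label{intersect}
Fix a general $c$, then a general $c'$, then $R\gg1$, and then a ball
$B\subset\CC^3$ about the origin that is large compared with $R$. For $s$ in a
still larger disc and $\tau$ small, the map $(s,\tau)\mapsto\Psi(c,s,\tau)$ is
finite over the part of $X_{\lambda,p}$ that lies over $B$. Let $D_c$ be the image
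cycle. Its restriction to $S$ is the image cycle of $\ell_c$.

Since $\Psi(c,\epsilon^{-p\theta}s,\epsilon\tau)=\epsilon^{-p\lambda}\cdot
\Psi(c,s,\tau)$, the divisor $D_c$ is $\mu_p$-invariant. It is thus
$\QQ$-Cartier by Lemma \ref{class.lem}. As $\bar B\cap S$ is a contractible Stein
compact set, we can write $ND_c=(\varphi=0)$ near it, for some $N>0$. For small
general $\tau$, set
$$
I:=\tfrac1N\cdot\#\bigl\{\mbox{zeros of }\varphi\bigl(\Psi(c',s,\tau)\bigr)
\mbox{ in }|s|<R\bigr\},
$$
counting with multiplicity. This is the intersection number of the discs with
parameters $c$ and $c'$. By (\ref{wedge}.1), $I=0$ if $Y\to X$ is a resolution.

We compute $I$ from Puiseux expansions at $s=\infty$. The {\it degree} of such a
series is the largest exponent of $s$ in it.
\end{say}

\begin{say}[Case (\ref{scale.lem}.1)]\label{caseA}
Near $s=\infty$, lift the family $\ell_c$ to $\CC^2$ as $(\xi,\eta)$, using
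general linear coordinates. Let $\delta>0$ be the degree of $\xi$. Up to a
constant, the Jacobian of $(\xi,\eta)$ with respect to $(c,s)$ is $\bar J$. Hence
$M+1\leq2\delta$.

The pull-back to $\CC^2$ of the cycle $\ell_c$ is a plane curve of degree
$|G|\delta$. Near infinity its equation factors as
$$
\psi=\prod_{i=1}^{|G|\delta}\bigl(\eta-\eta_i(\xi)\bigr).
$$
Since $\varphi|_S$ pulls back to a unit times $\psi^N$, letting $\tau\to0$ shows
that $I$ is the degree of $\psi$ along the lift of $\ell_{c'}$.

The curve $\ell_c$ has one place at infinity, so $G$ permutes the points at
infinity of $(\psi=0)$ transitively. There are at least 2 of them. Hence at least
half of the branches $\eta_i$ do not have the same direction as the lift of
$\ell_{c'}$, and the corresponding factors have degree $\delta$. By Lemma
\ref{puiseux.lem} below, every factor has degree $\geq M+1-\delta$. Thus
$$
I\ \geq\ \tfrac12|G|\,\delta\,(M+1)\ \geq\ 2(M+1)^2 .
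\eqno{(\ref{caseA}.1)}
$$

On the other hand, for general $t$ the map $Y_t\to S_t$ is a composite of point
blow-ups over an open subset of $S_t$. Let $n_i$ and $n'_i$ be the multiplicities
of the two discs at the blown-up points. The discs are disjoint in $Y_t$, so
$I=\sum n_in'_i$. The function $J$ defines the relative canonical divisor of
$Y_t\to S_t$, and it has $M$ zeros on each disc when $\tau$ is small. Hence
$\sum n_i=\sum n'_i=M$ and $I\leq M^2$. This contradicts (\ref{caseA}.1).

So this case never occurs. In particular, we have proved (\ref{key.prop}.1).
\end{say}

\begin{say}[Case (\ref{scale.lem}.2)]\label{caseB}
Here both discs degenerate to multiples of $\Gamma$. We write $\sigma$ for
$\sigma_\lambda$, and $\zeta\circ\Psi=\tau^\kappa\bigl(\bar\zeta+O(\tau)\bigr)$
with $\kappa>0$.

Since $\sigma^r$ is the coordinate on the normalization of $\Gamma$, the function
$\bar\sigma^r$ is a polynomial in $s$. Let $q>0$ be its degree and
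$\delta:=q/r$. By homogeneity, the derivatives of $\zeta$ at the points of
$\Gamma^\circ$ are monomials in $\sigma$. So $\bar\zeta$ is a polynomial in $s$
and $\bar\sigma^{\pm1}$, and it has a Puiseux expansion at $s=\infty$. By
(\ref{coords}), the Jacobian of $(\bar\sigma,\bar\zeta)$ is a constant times
$\bar J$.

Let $A$ be an annulus in the $\sigma$-line that contains the values
$\bar\sigma(c',s)$ for $|s|=R$. Since $R$ is large, we may assume that $A$ lies
beyond all critical values of $\bar\sigma(c,\cdot)$. Work in the chart with
coordinates $(\sigma,\zeta,\tau)$, where $\sigma\in A$ and $\zeta,\tau$ are small.
There $D_c$ has $q$ sheets $\zeta=\zeta_i(\sigma,\tau)$, and
$\zeta_i=\tau^\kappa\bigl(\bar\zeta_i(\sigma)+O(\tau)\bigr)$. The $\bar\zeta_i$
are the Puiseux series that express $\bar\zeta(c,s)$ in terms of
$\bar\sigma(c,s)$. Thus
$$
\varphi=U\cdot\prod_{i=1}^q(\zeta-\zeta_i)^N
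$$
for a unit $U$ on the chart.

The preimage of $\Gamma$ in $\CC^2$ consists of $\nu\geq2$ lines, and the divisor
of $\varphi|_S$ is $Nq\Gamma$. So $\varphi|_S$ is the product of a homogeneous
function of weight $Nq\nu/2$ and of a unit on the contractible set
$\bar B\cap S$. It follows that $U$ has winding number $Nq\nu/2$ around $A$.
Apply the argument principle on $|s|=R$, and then Lemma \ref{puiseux.lem}, to get
\begin{align*}
I&=\tfrac12q\nu\delta+\sum_{i=1}^q
\deg\Bigl(\bar\zeta(c',s)-\bar\zeta_i\bigl(\bar\sigma(c',s)\bigr)\Bigr)\\
&\geq q\delta+q(M+1-\delta)\ >\ 0 .
\end{align*}
Thus $Y\to X$ is not a resolution. This completes the proof of Proposition
\ref{key.prop}. \qed
\end{say}

In both cases, the Jacobian limits the contact of two discs at infinity as
follows.

\begin{lem}\label{puiseux.lem}
Let $\alpha(c,s)$ and $\beta(c,s)$ be Puiseux series at $s=\infty$ with
coefficients holomorphic in $c$. Assume that $\alpha$ has degree $\delta>0$ and
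that their Jacobian is nonzero, of degree $M$. Let $\beta_0$ be a Puiseux series
at infinity in one variable. Then, for general $c'$,
$$
\deg\Bigl(\beta(c',s)-\beta_0\bigl(\alpha(c',s)\bigr)\Bigr)\geq M+1-\delta .
$$
\end{lem}

Proof. Write $\beta=\sum_\gamma a_\gamma(c)\alpha^\gamma$. The Jacobian equals
$\pm\frac{\partial\alpha}{\partial s}\sum_\gamma a'_\gamma(c)\alpha^\gamma$.
Hence the largest $\gamma$ for which $a_\gamma$ is not constant satisfies
$\gamma\delta=M+1-\delta$. For general $c'$, the value $a_\gamma(c')$ differs
from the corresponding coefficient of $\beta_0$. \qed

\section{Arcs on $cD$ and $cE$-type singularities}\label{sec.arcs}

We only need an upper bound on the number of components, and a dimension count
gives one. The converse problem, whether every divisor of discrepancy 1 comes
from a component, is discussed in \cite{Lin}.

\begin{lem}\label{arc.lem}
Let $X'=\bigl(x^2=H(y,z,t)\bigr)$ be terminal. Let $X'\to X\subset\CC^4$ be a
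bimeromorphic morphism that preserves $t$ and multiplies $x,y,z$ by positive
powers of $t$. Then no divisor $E$ with center $0\in X'$ is in the image of the
Nash map of $(0\in X)$.
\end{lem}

Proof. Let $W\subset\farc(0\in X)$ be the closure of the set of arcs that are
transversal to $E$ at a general point. We show that a general such arc deforms,
within $\farc(0\in X)$, to an arc outside $W$.

Set $\alpha:=v_E(x)$, using the coordinates on $X'$. The canonical sheaf of $X'$
is generated by $dy\wedge dz\wedge dt/x$. So the restriction of $v_E$ to
$\CC^3_{yzt}$ has log discrepancy $a(E,X')+1+\alpha\geq\alpha+2$. By
\cite[Theorem 2.1]{ELM}, the arcs on a smooth variety that have the contact
prescribed by a divisorial valuation form a cylinder whose codimension is the log
discrepancy. Thus our arcs project into a closed set $Z$ of arcs on $\CC^3$ that
is defined by conditions on $N$-jets, for some $N$, and has codimension
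$\geq\alpha+2$.

Add to the components $y,z,t$ of our arc polynomials of degree $\leq N$ with
indeterminate coefficients. By Weierstrass preparation over the power series ring
in these coefficients, $H=U\cdot(Q^2+P)$, where $U$ is a unit, $Q$ is monic of
degree $\alpha$ and $\deg P<\alpha$. The conditions $P=0$ and $t(0)=0$ amount to
$\alpha+1$ equations. So their zero set contains a formal curve through the
origin that is not contained in $Z$. Along this curve set $x:=\sqrt U\,Q$, with
the appropriate sign. We get a deformation of our arc on $X'$. Its image on $X$
lies in $\farc(0\in X)$, since $t(0)=0$.

Suppose that the generic member of the image lies in $W$. Then it has
$\ord t=v_E(t)$ by semicontinuity. On the open subset of $W$ where this holds,
lifting to $X'$ and projecting to $\CC^3$ is a morphism, and its image lies in
$Z$. This is a contradiction. \qed

\begin{say}[Proof of Theorems \ref{main.thm} and \ref{series.thm}]
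We have already proved (\ref{main.thm}.1). Apply Lemma \ref{cand.lem} with $b=1$
and Lemma \ref{arc.lem} to $X_1\to X$. They show that every divisor in the image
of the Nash map has level 1, which gives (\ref{main.thm}.2).

In Theorem \ref{series.thm} the slope is $k+\frac1h$ and $X_k=(f+t=0)$ is smooth.
Since $X$ and $X_k$ have the same monodromy, $X$ is $\QQ$-factorial by Lemma
\ref{class.lem}. Now use Theorem \ref{main.thm} and the last claim of Lemma
\ref{cand.lem}. \qed
\end{say}

\begin{say}[Proof of Example \ref{irred.exmp}]
Blow up the origin. The exceptional divisor is the cubic surface
$F:=(tx^2+y^3+z^3=0)$. The only possible singular point is the origin of the
$t$-chart
$$
X':=\bigl(x^2+y^3+z^3+t^{6k+1}=0\bigr).
$$
By Lemma \ref{arc.lem}, the image of the Nash map consists of $F$ alone.
Resolving $X'$ as in (\ref{blowups}) adds $4k$ divisors, and it remains to see
that they appear on every resolution.

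If one of them does not, (\ref{wedge}) gives a family of disjoint discs in the
fibers $S_t$ of $X'$. The only change is that the coordinates of $\Phi$ may have
simple poles along $(t=0)$. This allows the exponent $l=-1$ in (\ref{scale}). The
map $\Psi$ is still holomorphic, and (\ref{scale.lem})--(\ref{caseB}) apply as
written to give $I>0$, a contradiction. \qed
\end{say}

\section{Essential divisors on $cA$-type singularities}\label{sec.cA}

Let $X=(xy=g)$ be as in Theorem \ref{cA.thm}, $E$ a divisor over $(0\in X)$ and
$v:=v_E$. By \cite[Theorem 1]{JK}, $\farc(0\in X)$ has $m-1$ components, and $x$
has order $<m$ along their general arcs.

\begin{say}[A test for essential divisors]\label{test}
We work over $\spec\OO_{X,0}$. Let $U$ be a regular, separated algebraic space of
finite type that is birational to $X$, such that $U\to X$ is an open immersion
over the regular locus of $X$. Glue this locus to $U$, compactify \cite{CLO} and
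resolve \cite{Tem}. We see that $U$ is an open subset of a resolution. Thus $E$
is not essential if it has a center on $U$ that is properly contained in a
divisor lying over $0$.
\end{say}

\begin{say}[Removing divisors]\label{cA.noness}
Assume that $E$ is essential. We construct charts $X^{(l)}=(x_ly_l=g_l)$, where
$g_l$ is a function on a regular scheme $B_l$, starting with $X^{(0)}=X$. Suppose
that the center of $E$ on $X^{(l)}$ lies in the singular locus. It is then a
subvariety $Z_l$ of $B_l=(x_l=y_l=0)$, and $m_l:=\mult_{Z_l}g_l\geq2$. Shrink
$B_l$ so that $Z_l$ is regular. Blow up with weight $1$ on $x_l$ and on the
equations of $Z_l$, and weight $m_l-1$ on $y_l$.

The $x_l$-chart is regular. The $y_l$-chart has transversal type
$\frac1{m_l-1}(-1,1,\dots,1)$, and we resolve it by (\ref{blowups}.1). The new
divisors are those that restrict to $\ord_{Z_l}$ on $B_l$ and are monomial in
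$x_l$, of weight $0<\alpha<m_l$. If $E$ is not one of them, then by (\ref{test})
its center lies in the singular locus of one of the remaining charts. This is
$X^{(l+1)}$. Here $B_{l+1}$ is a chart of the blow-up of $Z_l$, with exceptional
divisor $(e=0)$, and
$$
x_l=e\,x_{l+1},\qquad y_l=e^{m_l-1}y_{l+1},\qquad g_l=e^{m_l}g_{l+1}.
$$
Note that $m_{l+1}\leq m_l$ and that $Z_{l+1}\subset(e=g_{l+1}=0)$ has codimension
$\geq2$. Since $v(x_l)$ decreases, the process stops at some $l=k$. Set
$\alpha:=v(x_k)$. For $k=0$ we get $m-1$ divisors, with weights
$(\alpha,m-\alpha,1,\dots,1)$.

Let $k\geq1$ and let $(e=0)$ be the last exceptional divisor in $B_k$. Then
$v(e)=1$ and $\alpha+1\leq m_k\leq m_{k-1}$. Map $U:=B_k\times\GG_m$, with
coordinate $w$ on $\GG_m$, to $X^{(k-1)}$ by
$$
x_{k-1}=w\,e^{\alpha+1},\qquad y_{k-1}=w^{-1}e^{m_{k-1}-\alpha-1}g_k .
$$
Since $v(w)=0$, the center of $E$ on $U$ is $Z_k\times\GG_m\subsetneq(e=0)$. The
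divisor $(e=0)$ maps to $0\in X$, unless $k=1$ and $\alpha+1=m$. By (\ref{test})
we must be in this last case. Thus
$$
v(x)=v(y)=m,\qquad v(y_1)=1,\qquad \mult_Zg_1=m,\quad\mbox{where }
Z:=Z_1\subset\PP^{d-1}.
$$

The projectivized tangent cone $Q\subset\PP^{d-1}$ of $(g=0)$ has degree $m$ and
multiplicity $m$ along $Z$. So it is a cone whose vertex contains $Z$. If $Z$ is
not the whole support of $Q$, there is a linear space $Z'$ with
$Z\subsetneq Z'\subset Q$. Blow up $Z'\subset B_1$ and take a chart $B'$, with
exceptional divisor $(e'=0)$, on which $\ord_Z$ has a center. Map
$B'\times\GG_m$ to $X^{(1)}$ by $y_1=we'$, $x_1=g_1/(we')$. Again $v(w)=0$, and
the center of $E$ lies over $Z$, so it is properly contained in $(e'=0)$. This
contradicts (\ref{test}).

Hence $Q=mZ$ for a hyperplane $Z=(z=0)$. Write $g$ as in Theorem \ref{cA.thm} and
absorb the unit into $y$. Then $\mult_Zg_1=m$ is condition (\ref{cA.thm}.1), and
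$E$ is the divisor $E^*$ with weights $(m,m,2,1,\dots,1)$.
\end{say}

Assume from now on that (\ref{cA.thm}.1) holds. Set $K:=\CC(Z)$, $e:=u_1$ and
$z':=z/e$. The completed local ring of $B_1$ along $Z$ is $K[[z',e]]$, and $g_1$
is a Weierstrass polynomial in $z'$ of degree and multiplicity $m$. Condition
(\ref{cA.thm}.2) says that $g_1$ is irreducible in this ring. Thus the next two
lemmas finish the proof of Theorem \ref{cA.thm}.

\begin{lem}\label{red.lem}
If $g_1$ is reducible in $K[[z',e]]$, then $E^*$ is not essential.
\end{lem}

Proof. Write $g_1=g'g''$, where the factors have multiplicities $j$ and $m-j$
along $Z$. Set $x=e^{m-j}x'$ and $y=e^jy'$, and blow up the ideal $(x',g')$ on
$(x'y'=g'g'')$. This is an isomorphism outside $(x'=y'=g'=g''=0)$, hence over the
regular locus. Since $v(x')=j=v(g')$, the center of $E^*$ lies in the regular
chart $B_1\times\GG_m$ where $x'/g'$ is invertible. The center is
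$Z\times\GG_m$, so (\ref{test}) applies, provided that the blow-up exists as an
algebraic space.

If $g$ is not reduced, we can take for $g',g''$ the birational transforms of
factors of $g$, and there is nothing to check. If $g$ is reduced, then the formal
branches of $(g_1=0)$ along $Z$ are defined over the henselization. After
shrinking $B_1$, we may thus take $g',g''$ on an \'etale neighborhood that is an
isomorphism over $Z$, and assume that $(g'=g''=0)=Z$ there. The blow-up is then
an isomorphism away from $Z$, so it descends. \qed

\begin{lem}\label{irr.lem}
If $g_1$ is irreducible in $K[[z',e]]$, then $E^*$ is essential.
\end{lem}

Proof. Let $\bar x,\bar y,\bar z$ be the restrictions of $x/e^m,y/e^m,z/e^2$ to
$E^*$. Then $\CC(E^*)=K(\bar x,\bar z)$ is purely transcendental of degree 2 over
$K$, and $\bar x\bar y$ is a polynomial in $\bar z$ over $K$.

Assume that $E^*$ is not essential. After further blow-ups we have a resolution
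on which $E^*$ is obtained by blowing up its center, and this center is not a
component of the fiber over $0$. Let $R$ be the completed local ring at the
generic point of the center. (This makes sense on an analytic resolution too. The
infinitesimal neighborhoods of the center are Moishezon, hence algebraic spaces
\cite{Artin}.) Let $L$ be the residue field of $R$. Then
\begin{enumerate}
\item $R$ is regular, and $\ord_R$ extends $v$ with the same residue field;
\item $x,y,z$ and the $u_i$ lie in a non-maximal prime $\pp\subset R$.
\end{enumerate}
Among all complete local $\OO_{X,0}$-algebras with these properties, choose $R$ of
the smallest dimension. Since $v(e)=1$, we can write $R=L[[e,s_1,s_2,\dots]]$.

We claim that $s_1\notin\pp$ for every such choice of parameters. Otherwise the
substitution $s_1=we$ maps $R$ to $L(w)[[e,s_2,\dots]]$, which satisfies (1--2)
and has smaller dimension. In particular, the linear part of each $u_i$ is a
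multiple of $e$. Hence $K\subset L\subset\CC(E^*)$. So $K$ is algebraically
closed in $L$ and $\dim R\in\{2,3\}$.

Suppose that $\dim R=3$. Then $L=K$, and $\bar x,\bar y,\bar z$ are polynomials
in $s_1/e,s_2/e$, with $\deg\bar z\leq2$. The polynomial $\bar x$ divides a
polynomial in $\bar z$ and is algebraically independent of $\bar z$. This is only
possible if one of the conics $(\bar z=\mbox{const})$ is a pair of crossing
lines, along which $\bar x$ vanishes to different orders. There is at most one
such conic, so both lines are defined over $K$. By Hensel's lemma, $z$ is then
congruent modulo $e$ to a product of two parameters. One of them lies in $\pp$,
contrary to the claim.

Thus $\dim R=2$ and $\pp=(e)$. So $e$ divides $x,y,z,u_i$, and we get a local
homomorphism $K[[z',e]]\to R$. If the linear part of $z'$ is a multiple of $e$,
then $\bar z\in L$. The polynomials $\bar x,\bar y\in L[s_1/e]$ then have
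constant product, so $\CC(E^*)=L$, which is false. Hence $R=L[[z',e]]$ for a
coefficient field $L\supset K$. Since $K((e))$ is algebraically closed in
$L((e))$, the element $g_1$ is still prime in $R$. As $xy=e^mg_1$, one of $x,y$
is divisible by $eg_1$. This is impossible, since $v(x)=v(y)=m$ and
$v(eg_1)=m+1$. \qed

\section{Small modifications}\label{sec.small}

We return to the notation of Section \ref{sec.res}.

\begin{say}[$\QQ$-factorializations]\label{qfact}
By \cite{Kaw}, for every divisor class on a terminal 3-fold germ there is a small
$\QQ$-factorialization on which the class is nef. For any small
$\QQ$-factorialization $X^{\rm q}\to X$, the surface $S^{\rm q}$ is normal and
dominated by the minimal resolution of $S$ \cite[1.14]{Reid}.

The monodromy of $X^{\rm q}$ is the identity away from the singular points of
$S^{\rm q}$. By Lemma \ref{class.lem}, it has no eigenvalue 1 on their vanishing
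cycles. So these cycles span the image of $T-1$. They correspond to a subdiagram
of the Dynkin diagram of $S$, hence the roots in the image of $T-1$ form the root
system of the singularities of $S^{\rm q}$. In particular, the types of these
singularities are the same for all small $\QQ$-factorializations of all the
$X_a$.
\end{say}

\begin{say}[Proof of Theorem \ref{small.thm}]
In case (2), the singular points of $X^{\rm q}$ have $cA$-type. An essential
divisor over $X$ is either obtained by blowing up an exceptional curve of
$X^{\rm q}\to X$, or is essential over one of these points. Its discrepancy is 1
in the first case, and at most 2 in the second by Theorem \ref{cA.thm}.

In case (1) we show that $E_a$ is a divisor on every resolution. Otherwise
(\ref{wedge})--(\ref{intersect}), with $\theta=p=1$, give a pencil of polynomial
curves $\ell_c\subset S$ and divisors $D_c\subset X_a$ that are pairwise disjoint
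over $t\neq0$. They need not be $\QQ$-Cartier. However, the class group is
countable. So there is a small $\QQ$-factorialization of $X_a$, with central
fiber $S'$, on which the birational transforms $D'_c$ are nef for uncountably
many $c$.

Take two general such values $c,c'$ and pull back $D'_{c'}$ to the normalization
of $D'_c$. We get an effective $\QQ$-Cartier divisor that is supported on
exceptional curves and is nef. It is therefore zero, and $D'_c$ is disjoint from
$D'_{c'}$. Thus the pencil has no base points on $S'$.

By (\ref{qfact}), $S'$ has a point of type $D$ or $E$. We now argue as in
\cite{Miy}. Compactify the minimal resolution of $S'$ to a smooth projective
surface on which the pencil is a $\PP^1$-fibration. Since $\ell_c$ has one place
at infinity, the boundary contains a section. The $(-2)$-curves over our singular
point lie in one fiber and are disjoint from this section. The components of a
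fiber that miss a section can be contracted to smooth points. So each of these
$(-2)$-curves has class $F_i-F_j$, where the $F_i$ are the total exceptional
curves of the contraction. Such classes form a root system of type $A$, which
does not contain $D_4$. This is a contradiction. \qed
\end{say}

\end{document}
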